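\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Properness and Semisimplicity for CAT(0) Actions of Linear Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a finitely generated group $\Gamma$ of complex matrices and an integer $r$, we construct an action of $\Gamma$ on a finite product of symmetric spaces and Euclidean buildings that is proper on every subgroup whose unipotent subgroups have Hirsch length at most $r$. The case $r=0$ is due to Douba. It follows that $\Gamma$ acts properly on a finite-dimensional complete CAT(0) space exactly when its virtual cohomological dimension is finite. We then show that semisimplicity cannot be achieved in general, even in the absence of unipotents: for some $n$, there is a finitely presented subgroup of $\SL_n(\Z)$ with no nontrivial unipotent elements that has no proper action by semisimple isometries on any complete CAT(0) space.
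\end{abstract}

\maketitle

\section{Introduction}

A square matrix is \emph{unipotent} if all of its eigenvalues equal $1$. The \emph{unipotent rank} of a subgroup $H<\GL_n(\C)$ is the supremum of the Hirsch lengths of the finitely generated subgroups of $H$ that consist of unipotent matrices. It vanishes precisely when $H$ is \emph{unipotent-free}, that is, has no nontrivial unipotent element. Button proved that every finitely generated linear group in positive characteristic acts properly by semisimple isometries on a complete CAT(0) space \cite[Theorem~2.3]{But19}. He also showed that finitely generated unipotent-free groups in characteristic zero have many of the properties that such an action would imply \cite{But17,But19}. Douba \cite[Theorem~1.1]{Dou} then constructed, for any finitely generated subgroup of $\SL_n(\C)$, a CAT(0) action that is proper on unipotent-free subgroups. Our first theorem allows unipotents.

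\begin{theorem}\label{main}
Let $\Gamma<\SL_n(\C)$ be finitely generated and let $r\in\{0,1,2,\ldots,\infty\}$. There is an action of $\Gamma$ on a complete $\mathrm{CAT}(0)$ space $X$, which for $r<\infty$ is a finite product of symmetric spaces and Euclidean buildings, such that
\begin{enumerate}[label=(\roman*)]
\item every subgroup of unipotent rank at most $r$ acts properly, and if $r=\infty$, then $\Gamma$ acts metrically properly;
\item an element is neutral if and only if it has a unipotent positive power, and the translation lengths of all other elements are bounded away from zero; moreover, every unipotent-free free abelian subgroup of finite rank acts as a lattice of translations on a thick flat;
\item an element is a semisimple isometry of $X$ if and only if it is diagonalizable.
\end{enumerate}
\end{theorem}

The terminology is recalled in Section~\ref{prelim}. Douba's theorem is contained in the case $r=0$. The following corollary shows that, in finite dimensions, a bound on unipotent rank is the weakest possible hypothesis. The equivalence of its last two conditions is a theorem of Alperin and Shalen \cite{AS}.

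\begin{corollary}\label{maincor}
For a finitely generated subgroup $\Gamma<\SL_n(\C)$, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\Gamma$ acts properly on a finite product of symmetric spaces of non-compact type and Euclidean buildings;
\item $\Gamma$ acts properly on a finite-dimensional complete $\mathrm{CAT}(0)$ space;
\item $\Gamma$ has finite unipotent rank;
\item $\Gamma$ has finite virtual cohomological dimension.
\end{enumerate}
\end{corollary}

The exact analogue of Button's theorem would say that every finitely generated unipotent-free subgroup of $\SL_n(\C)$ acts properly \emph{by semisimple isometries} on a complete CAT(0) space. This holds when all elements are diagonalizable \cite[Corollary~1.2]{Dou}. Our principal result is that it fails in general, whatever space one uses.

\begin{theorem}\label{counter}
For some $n$, there are a finitely presented, torsion-free, unipotent-free subgroup $\Gamma<\SL_n(\Z)$ and a nontrivial element of $\Gamma$ that fixes a point whenever $\Gamma$ acts by semisimple isometries on a complete $\mathrm{CAT}(0)$ space. In particular, no such action is proper.
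\end{theorem}

No assumption of finite dimension or local compactness is made here. The group is nevertheless the fundamental group of a complete nonpositively curved manifold, namely $\Gamma\backslash\SL_n(\R)/\mathrm{SO}(n)$. Combining Theorem~\ref{counter} with the results of Button and Douba just quoted gives the following.

\begin{corollary}
There is a finitely presented unipotent-free subgroup of some $\SL_n(\Z)$ that is not linear over any field of positive characteristic and has no faithful complex representation by diagonalizable matrices.
\end{corollary}

The same method shows that metric properness cannot be added to Theorem~\ref{main} for finite $r$, even when $\Gamma$ is unipotent-free.

\begin{theorem}\label{metric}
There is a finitely generated unipotent-free subgroup $\Gamma<\SL_4(\C)$ with the following property. If $\Gamma$ acts on a symmetric space $S$ of non-compact type, and acts by semisimple isometries on a complete $\mathrm{CAT}(0)$ space $Y$, then the diagonal action on $S\times Y$ is not metrically proper.
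\end{theorem}

Both examples are fibre products. Each has a normal subgroup $N$ on which it induces a group of automorphisms with distorted elements. In a semisimple action, the powers of such an automorphism change the displacements of elements of $N$ by a bounded amount (Lemma~\ref{conjugation}). For Theorem~\ref{counter} we combine this with bounded generation of $\SL_3(\Z)$, as in the known proof that semisimple actions of $\SL_3(\Z)$ have fixed points \cite[Proposition~9.2]{Bri25}. The use of a Rips construction to make a fibre product finitely presented comes from \cite{BBMS}. We do not determine the least $n$ in Theorem~\ref{counter}. Nor do we decide whether the conditions of Corollary~\ref{maincor} imply a metrically proper action on a finite-dimensional CAT(0) space of some other kind.

The proof of Theorem~\ref{main} follows the scheme of \cite{AS,Dou}, in which buildings reduce the problem to groups with integral characteristic polynomials. A statement close to the implication (c)$\Rightarrow$(a) was announced by Matsnev \cite[Theorem~1.4]{Mat}. As explained in \cite[Section~1]{Dou}, the argument given there has a gap, since it produces spaces that depend on the subgroup considered. Lemma~\ref{embeddings} supplies the missing uniformity. The metric properness for $r=\infty$ is an adaptation of the discrete embeddability of fields due to Guentner, Higson, and Weinberger \cite{GHW}.

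\subsection*{Organization}
Section~\ref{prelim} fixes terminology and lists the standard facts that we need. Section~\ref{lemmas} contains five lemmas for the positive results, followed by four for the examples. The theorems and Corollary~\ref{maincor} are proved in Section~\ref{proofs}.

\section{Preliminaries}\label{prelim}

\subsection{Complete CAT(0) spaces}
Our general reference is \cite{BH}. The \emph{dimension} of a complete CAT(0) space is the supremum of the covering dimensions of its compact subsets. Given finitely or countably many pointed complete CAT(0) spaces $(X_j,o_j)$ and weights $\varepsilon_j>0$, their \emph{weighted product} is the set of sequences $(x_j)$ with $\sum_j\varepsilon_j^2d(o_j,x_j)^2<\infty$. With the metric given by $d(x,y)^2=\sum_j\varepsilon_j^2d(x_j,y_j)^2$, it is a complete CAT(0) space.

\subsection{Isometries of complete CAT(0) spaces}
All actions on metric spaces are isometric. The \emph{translation length} of an isometry $g$ of $X$ is $|g|_X=\inf_x d(x,gx)$, and $\Min(g)$ is the set where this infimum is attained. We call $g$ \emph{neutral} if $|g|_X=0$ and \emph{semisimple} if $\Min(g)\neq\emptyset$. A semisimple isometry of a complete CAT(0) space either fixes a point or translates a geodesic line, called an axis. An isometry with a bounded orbit fixes a point, and one with a semisimple positive power is semisimple \cite[II.6.7, II.6.8]{BH}.

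Isometries $g_j$ of $X_j$ with $\sum_j\varepsilon_j^2d(o_j,g_jo_j)^2<\infty$ define an isometry $g$ of the weighted product. By varying finitely many coordinates of the base point, one sees that
\begin{equation}\label{lengths}
|g|^2=\sum_j\varepsilon_j^2|g_j|^2.
\end{equation}
Thus a point of the product lies in $\Min(g)$ exactly when its $j$th coordinate lies in $\Min(g_j)$ for all $j$.

An action of $H$ on $X$ is \emph{proper} if for each $x\in X$ the set $\{h\in H: d(x,hx)<c\}$ is finite for some $c>0$. It is \emph{metrically proper} if these sets are finite for all $c$.

\subsection{Thick flats}
By a \emph{splitting} for an action of $H$ on $X$ we mean a nonempty closed convex invariant subspace of the form $Z\times V$, where $V$ is a real Hilbert space and $H$ acts diagonally, by neutral isometries on $Z$ and by translations on $V$. Following \cite{Dou}, we say that $H$ \emph{acts as a lattice of translations on a thick flat} if there is a splitting for which $V$ is finite-dimensional and the translation homomorphism $H\to V$ is an isomorphism onto a lattice.

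\subsection{Symmetric spaces and buildings}
Write $M=\SL_n(\C)/\mathrm{SU}(n)$, and let $\chi_g$ denote the characteristic polynomial of a matrix $g$. The orbit maps $\SL_n(\C)\to M$ are proper. A matrix acts semisimply on $M$ if and only if it is diagonalizable. If $g$ has eigenvalues $\lambda_1,\ldots,\lambda_n$, then, for a suitable normalization of the metric,
\begin{equation}\label{eigen}
|g|_M^2=\sum_i(\log|\lambda_i|)^2.
\end{equation}
See \cite[Chapter~II.10]{BH} and \cite{Ebe}.

If $\nu$ is a discrete valuation on a field $E$, then $\SL_n(E)$ acts by type-preserving automorphisms on the associated Bruhat--Tits building. This is a complete CAT(0) complex with finitely many shapes of cells. We use the following standard facts; see \cite[Section~V.8]{Bro}, and \cite{Bri99} for (B1).
\begin{enumerate}[label=(B\arabic*)]
\item Every element acts semisimply, and the nonzero translation lengths are bounded away from zero.
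\item An element $g$ fixes a point if and only if the coefficients of $\chi_g$ have nonnegative valuation.
\item For each point $b$ there is $\varepsilon>0$ such that $d(b,gb)<\varepsilon$ implies $gb=b$.
\item For each point $b$ and each $c>0$, the valuations of the entries of the matrices $g$ with $d(b,gb)\leq c$ are bounded below.
\end{enumerate}

\section{Lemmata}\label{lemmas}

In the first three lemmas, $A$ is a finitely generated subring of $\C$ and $E$ is its field of fractions. Lemma~\ref{valuations} is a variant of \cite[Proposition~1.2]{AS}; compare also \cite{GHW}.

\begin{lemma}\label{valuations}
There are discrete valuations $\nu_1,\ldots,\nu_l$ on $E$ such that, for every $c\geq0$, the additive group
\[
L_c=\{x\in A:\nu_i(x)\geq-c\text{ for all }i\}
\]
is finitely generated.
\end{lemma}

\begin{proof}
Noether normalization for $A\otimes\Q$ gives algebraically independent $t_1,\ldots,t_k\in E$ and an integer $D\geq2$ such that every element of $A$ is integral over $A_0=\Z[1/D][t_1,\ldots,t_k]$. On $E_0=\Q(t_1,\ldots,t_k)$, consider the Gauss extensions of the $p$-adic valuations for $p\mid D$ and, if $k>0$, the valuation $-\deg$ given by total degree. Let $\nu_1,\ldots,\nu_l$ be all of their extensions to the finite extension $E$ of $E_0$.

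Choose a basis $e_1,\ldots,e_d\in A$ of $E$ over $E_0$. The additive map
\[
x\mapsto\big(\mathrm{Tr}_{E/E_0}(xe_j)\big)_{j=1}^d
\]
is injective, and it sends $A$ into $A_0^d$ because $A_0$ is integrally closed. If $w$ is one of the chosen valuations on $E_0$, then $w(\mathrm{Tr}_{E/E_0}(y))\geq\min_i\nu_i(y)$ for $y\in E$, as one sees by extending $w$ to a Galois closure. So the image of $L_c$ consists of tuples of polynomials with bounded degrees and bounded denominators. It is therefore finitely generated.
\end{proof}

Next we show that finitely many complex embeddings suffice for all finitely generated additive groups of a given rank at once.

\begin{lemma}\label{embeddings}
For each integer $r\geq1$ there is a finite set $\Sigma_r$ of field embeddings $E\to\C$ with the following property. For every $k$, the map $E^k\to(\C^k)^{\Sigma_r}$ is injective with discrete image on each finitely generated additive subgroup of rank at most $r$.
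\end{lemma}

\begin{proof}
By taking a union, it suffices to treat subgroups of rank exactly $r$. The ring $E^{\otimes r}$, with tensor products over $\Q$, is Noetherian because it is a localization of a finitely generated $\Q$-algebra. It is reduced because the characteristic is zero. Hence it has finitely many minimal primes, and their intersection is zero. The quotient by each is a countable domain of characteristic zero, which embeds in $\C$. We obtain finitely many ring homomorphisms $E^{\otimes r}\to\C$ whose kernels intersect trivially. Each has the form
\[
x_1\otimes\cdots\otimes x_r\mapsto\sigma_1(x_1)\cdots\sigma_r(x_r)
\]
for embeddings $\sigma_i:E\to\C$. Let $\Sigma_r$ consist of all embeddings that occur.

Suppose $v_1,\ldots,v_r\in E^k$ are linearly independent over $\Q$, and write $v_{j,c}$ for the $c$th coordinate of $v_j$. The tensor $\sum_{\pi\in S_r}\mathrm{sgn}(\pi)\,v_{\pi(1)}\otimes\cdots\otimes v_{\pi(r)}$ is nonzero, so there are indices $c_1,\ldots,c_r$ with
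\[
\sum_{\pi\in S_r}\mathrm{sgn}(\pi)\,v_{\pi(1),c_1}\otimes\cdots\otimes v_{\pi(r),c_r}\neq0\quad\text{in }E^{\otimes r}.
\]
Applying one of our homomorphisms gives $\det(\sigma_i(v_{j,c_i}))_{i,j}\neq0$ for some $\sigma_1,\ldots,\sigma_r\in\Sigma_r$. The images of the $v_j$ are thus linearly independent over $\C$, and they generate a discrete group.
\end{proof}

We pass from additive groups to matrix groups by means of the logarithm.

\begin{lemma}\label{discrete}
Let $r\geq\operatorname{rank}L_0$ be an integer, and let $H<\SL_n(A)$ have unipotent rank at most $r$. Suppose that all entries of elements of $H$ lie in one $L_c$, and that the coefficients of $\chi_h$ lie in $L_0$ for all $h\in H$. Then the embedding $\sigma:H\to\SL_n(\C)^{\Sigma_r}$ has discrete image.
\end{lemma}

\begin{proof}
Let $J$ be the closure of $\sigma(H)$. It is a Lie group, so its identity component $J^\circ$ is open in $J$. The image of $L_0$ in $\C^{\Sigma_r}$ is a discrete, hence closed, subgroup. So the continuous map assigning to an element of $J$ its tuple of characteristic polynomials has discrete image, and is constant on $J^\circ$. Thus $U=\sigma^{-1}(J^\circ)$ consists of unipotent matrices. Since $\sigma(U)$ is open in $\sigma(H)$, it suffices to show that $\sigma(U)$ is discrete.

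By Kolchin's theorem and the Mal'cev correspondence \cite[Chapter~6]{Seg}, the logarithms of the elements of a finitely generated unipotent group span a $\Q$-vector space whose dimension is the Hirsch length of the group. Taking a directed union, we find that the $\Q$-span of $\log U$ has dimension at most $r$. Moreover, for $u\in U$, the matrix
\[
\log u=\sum_{j=1}^{n-1}\frac{(-1)^{j+1}}{j}(u-I)^j
\]
has entries in the finitely generated group $\frac1{n!}L_{nc}$. So Lemma~\ref{embeddings} applies to the additive group generated by $\log U$. If $u_i\in U$ and $\sigma(u_i)\to1$, then the images of $\log u_i$ tend to $0$, whence $u_i=I$ for large $i$.
\end{proof}

The thick flats will be assembled one factor at a time. The first case of the next lemma is the observation behind \cite[Lemmas~3.3 and~3.4]{Dou}.

\begin{lemma}\label{splitting}
Let $H$ be a finitely generated abelian group. Suppose $H$ acts on $M$ through a homomorphism to $\SL_n(\C)$, or acts by semisimple isometries on a complete $\mathrm{CAT}(0)$ space. Then the action has a splitting.
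\end{lemma}

\begin{proof}
In the first case, write $\C^n=W_1\oplus\cdots\oplus W_s$, where each element of $H$ acts on each $W_i$ as a scalar times a unipotent matrix. View $M$ as the space of positive definite Hermitian forms of determinant one. The forms for which the $W_i$ are pairwise orthogonal make up a closed convex invariant subspace $M_1\times\cdots\times M_s\times\R^{s-1}$, where $M_i$ is the symmetric space of $\SL(W_i)$. The group $H$ acts on each $M_i$ through unipotent matrices, which are neutral, and on $\R^{s-1}$ by translations.

In the second case, let $h$ be one of the generators. Then $H$ preserves $\Min(h)=Z\times V$, where $V=0$ if $h$ fixes a point and $V=\R$ otherwise. It acts diagonally, by translations on $V$ and by semisimple isometries on $Z$, and $h$ acts trivially on $Z$ \cite[II.6.2, II.6.8, II.6.9]{BH}. Now apply induction on the number of generators to the action of $H/\langle h\rangle$ on $Z$.
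\end{proof}

The following is familiar for actions on complexes. We include a proof for general spaces.

\begin{lemma}\label{dimension}
If $\Z^k$ acts properly on a complete $\mathrm{CAT}(0)$ space $X$, then $k\leq\dim X$.
\end{lemma}

\begin{proof}
As $X$ is contractible, there is a continuous equivariant map $F:\R^k\to X$. Put $K=F([0,1]^k)$. By properness and compactness, there is $\delta>0$ such that $d(K,hK)<2\delta$ for only finitely many $h\in\Z^k$. With $\beta_h(y)=\max\{0,\delta-d(y,hK)\}$, the formula
\[
F'(y)=\frac{\sum_h\beta_h(y)\,h}{\sum_h\beta_h(y)}
\]
defines a continuous equivariant map $F':F(\R^k)\to\R^k$. Hence $F'\circ F$ moves all points by at most some constant $c$. Let $\Omega\subset\R^k$ be the closed ball of radius $c+1$ about $0$. If $\dim F(\Omega)<k$, then the restriction of $F'$ to $F(\Omega)$ is within distance $1$ of a continuous map $F''$ that omits $0$ \cite[Theorem~VI.1]{HuW}. But then $x\mapsto x-F''(F(x))$ maps $\Omega$ to itself without a fixed point, contrary to Brouwer's theorem.
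\end{proof}

We turn to the examples. Call an element $u$ of a finitely generated group \emph{distorted} if the word length $|u^k|$ satisfies $\liminf_{k\to\infty}|u^k|/k=0$. This property is preserved by homomorphisms between finitely generated groups. A distorted element that acts semisimply must fix a point. The next lemma draws a conclusion when only the automorphism induced on a normal subgroup is distorted.

\begin{lemma}\label{conjugation}
Let a finitely generated group $\Gamma$ act by semisimple isometries on a complete $\mathrm{CAT}(0)$ space $X$. Let $N$ be a normal subgroup of $\Gamma$, and let $\Delta<\mathrm{Aut}(N)$ be the group of automorphisms induced by conjugation in $\Gamma$. Fix $o\in X$, put $\ell(m)=d(o,mo)$ for $m\in N$, and define
\[
\|u\|=\sup_{m\in N}|\ell(u(m))-\ell(m)|\qquad(u\in\Delta).
\]
Then $\|uv\|\leq\|u\|+\|v\|$, and $\sup_{k\in\Z}\|u^k\|<\infty$ whenever $u$ is distorted in $\Delta$.
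\end{lemma}

\begin{proof}
Subadditivity is immediate. Let $u$ be distorted, let $\gamma\in\Gamma$ induce $u$, and choose $x$ fixed by $\gamma$ or on an axis of $\gamma$. We claim that
\begin{equation}\label{invariant}
d(x,u^{-k}(m)x)=d(x,mx)\qquad\text{for all }m\in N,\ k\in\Z.
\end{equation}
The left side equals $d(\gamma^kx,m\gamma^kx)$, so the claim is clear if $\gamma x=x$.

Otherwise, parametrize the axis at constant speed by $c:\R\to X$, with $c(k)=\gamma^kx$. The function $\delta(t)=d(c(t),mc(t))$ is convex. Measure word length in $\Delta$ using the image of a finite generating set of $\Gamma$, and let $K$ be the largest displacement of $x$ by a generator. The automorphism $u^{-k}$ is also induced by an element $\gamma_k\in\Gamma$ with $d(x,\gamma_kx)\leq K|u^k|$. Consequently
\[
\delta(k)=d(x,\gamma_km\gamma_k^{-1}x)\leq d(x,mx)+2K|u^k|.
\]
Hence $\delta(\pm k_i)/k_i\to0$ for some sequence $k_i\to\infty$. A convex function with this property is both nonincreasing and nondecreasing. This proves \eqref{invariant}.

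Finally, $|d(x,mx)-\ell(m)|\leq2d(o,x)$ for all $m\in N$. So \eqref{invariant} gives $\|u^k\|\leq4d(o,x)$ for all $k$.
\end{proof}

To apply Lemma~\ref{conjugation} we need an integral representation of an amalgam in which the unipotent elements can be located. Douba and Tsouvalas \cite[Theorem~2.1]{DT} prove linearity over a polynomial ring for amalgams whose edge group is detected by a matrix coefficient. We impose a sign condition on the coefficient, which lets us stay over $\Z$ by a positivity argument in the style of Tits and Vinberg \cite{Vin}.

\begin{lemma}\label{reflection}
Let $T<P<\GL_k(\Z)$. Suppose that $f:P\to\Z_{\geq0}$ is given by an integer polynomial in the matrix entries, is invariant under left and right multiplication by $T$, and vanishes exactly on $T$. Let $G_1,G_2$ be subgroups of $P$ containing $T$. Then there is a representation $\rho:G_1*_TG_2\to\GL_d(\Z)$, for some $d$, such that $\rho(\lambda)$ has an eigenvalue of modulus greater than $1$ whenever $\lambda$ is not conjugate into $G_1$ or $G_2$.
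\end{lemma}

\begin{proof}
Put $\psi=2-5f$, so that $\psi=2$ on $T$ and $\psi\leq-3$ on $P\smallsetminus T$. Let $P$ act on functions $P\to\Z$ by $(p\xi)(x)=\xi(xp)$, and let $V$ be the $\Z$-span of the orbit of $\psi$. Its elements are given by integer polynomials of bounded degree, so $V$ is free abelian of finite rank. Define $\tau:V\to V$ by
\[
\tau\xi=\xi-\xi(1)\psi.
\]
Since $\psi(1)=2$, this is an involution. For $t\in T$ we have $t\psi=\psi$ by right invariance, and $(t\xi)(1)=\xi(1)$ for all $\xi\in V$ by left invariance. So $\tau$ commutes with $T$. We may therefore define $\rho$ by letting $g\in G_1$ act on $V$ as $g$, and $g\in G_2$ as $\tau g\tau$.

For a finitely supported function $\mu:P/T\to\Z_{\geq0}$, set
\[
\xi_\mu=\sum_{qT\in P/T}\mu(qT)\,q\psi,\qquad|\mu|=\sum_{qT\in P/T}\mu(qT).
\]
Call $\mu$ \emph{admissible} if $\mu(T)\geq|\mu|/2$. We claim that if $\mu$ is admissible and $p\in P\smallsetminus T$, then
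\begin{equation}\label{growth}
(p\xi_\mu)(1)\leq-|\mu|/2\qquad\text{and}\qquad\tau p\,\xi_\mu=\xi_{\mu'}
\end{equation}
for some admissible $\mu'$ with $|\mu'|\geq\frac32|\mu|$.

Indeed, $p\xi_\mu=\xi_{p\mu}$, where $(p\mu)(qT)=\mu(p^{-1}qT)$. Since $p^{-1}T\neq T$, the number $\alpha=(p\mu)(T)$ is at most $|\mu|/2$. As $(q\psi)(1)=\psi(q)$, we get
\[
\beta:=-(p\xi_\mu)(1)\geq3(|\mu|-\alpha)-2\alpha=3|\mu|-5\alpha\geq|\mu|/2.
\]
Obtain $\mu'$ from $p\mu$ by adding $\beta$ to the value at $T$. Then $\tau p\,\xi_\mu=\xi_{\mu'}$ and $|\mu'|=|\mu|+\beta\geq\frac32|\mu|$. Also,
\[
2\mu'(T)-|\mu'|=2\alpha+\beta-|\mu|\geq2|\mu|-3\alpha\geq0.
\]
This proves the claim.

If $\lambda$ is not conjugate into a factor, then after conjugation we have $\rho(\lambda)=\tau p_1\tau p_2\cdots\tau p_{2s}$ with $s\geq1$ and all $p_i\in P\smallsetminus T$. The vector $\psi$ is $\xi_\mu$ for an admissible $\mu$ with $|\mu|=1$. Repeated use of \eqref{growth} gives
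\[
\big|(p_1\,\rho(\lambda)^j\psi)(1)\big|\geq\tfrac12(3/2)^{2sj}\qquad(j\geq0).
\]
Thus $\rho(\lambda)$ has spectral radius greater than $1$.
\end{proof}

We apply this to the following amalgam. Let $G=\SL_3(\Z)$, and let $a\in G$ be the companion matrix of $x^3-x-1$. This polynomial is irreducible and has discriminant $-23$, so its Galois group is $S_3$. It has a real root greater than $1$, so $a$ has infinite order. The centralizer $T$ of $a$ in $G$ is a group of units in an order of the cubic field $\Q[a]$. Hence $T$ is a finitely generated abelian group of diagonalizable matrices. Put
\begin{equation}\label{amalgamdef}
W=(T\times T)\rtimes\langle s\rangle,\qquad\Lambda=G*_TW,
\end{equation}
where $s$ is an involution exchanging the two factors, and $T$ is identified with $T\times1<W$.

\begin{lemma}\label{amalgam}
The group $\Lambda$ embeds in some $\GL_d(\Z)$ in such a way that every unipotent element is conjugate in $\Lambda$ into $G$.
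\end{lemma}

\begin{proof}
Realize $P=(G\times G)\rtimes\langle s\rangle$ in $\GL_6(\Z)$, with $G\times G$ block diagonal and $s$ exchanging the two blocks. Then $P$ contains $G=G\times1$ and $W$. For $p\in P$ with diagonal $3\times3$ blocks $p_{11}$ and $p_{22}$, set
\[
f(p)=\|p_{22}-I\|_2^2+\sum_{i,j=0}^2\Big(\tr\big(a^i\,p_{11}\,a^j\operatorname{adj}(p_{11})\big)-\tr(a^{i+j})\Big)^2.
\]
Here $\|\cdot\|_2^2$ is the sum of the squares of the entries and $\operatorname{adj}$ is the adjugate. Since $T$ centralizes $a$, the function $f$ is bi-invariant under $T=T\times1$ and vanishes on it.

Conversely, suppose $f(p)=0$. Then $p_{22}=I$, so $p=(h,I)$ with $h\in G$, and $\tr(xhyh^{-1})=\tr(xy)$ for all $x,y\in\C[a]$. Let $e_1,e_2,e_3\in\C[a]$ be the projections to the eigenlines of $a$. Then $\tr(e_1he_2h^{-1})=0$. In an eigenbasis this trace is the product of the $(1,2)$ entry of $h$ and the $(2,1)$ entry of $h^{-1}$. So $e_1he_2=0$ or $e_2h^{-1}e_1=0$. The $e_i$ are defined over the splitting field, whose Galois group fixes $h$ and permutes the ordered pairs $(e_i,e_j)$, $i\neq j$, transitively. Hence $h$ or $h^{-1}$ is diagonal in the eigenbasis, and $h\in T$.

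Let $\rho$ be given by Lemma~\ref{reflection}, and let $\rho_0:\Lambda\to P$ be induced by the inclusions of $G$ and $W$. If $\lambda$ is not conjugate into a factor, then $\rho(\lambda)$ is not unipotent, and in particular is nontrivial. The map $\rho_0$ is injective on both factors, so $\rho_0\oplus\rho$ is faithful. Finally, the square of each element of $W$ lies in $T\times T$, so $\rho_0(W)$ consists of diagonalizable matrices. Thus $\rho_0\oplus\rho$ is the required embedding.
\end{proof}

The last lemma combines results of Haglund and Wise \cite{HW} and of Agol \cite{Agol}.

\begin{lemma}\label{rips}
For every finitely presented group $Q$ there are a finitely presented unipotent-free subgroup $R$ of some $\GL_d(\Z)$ and an epimorphism $R\to Q$ with finitely generated kernel.
\end{lemma}

\begin{proof}
The version of the Rips construction in \cite{HW} provides an epimorphism $R\to Q$ with finitely generated kernel, where $R$ is finitely presented and has a finite-index subgroup that embeds in a finitely generated right-angled Coxeter group. We may take this subgroup to be normal.

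We recall Agol's argument, keeping track of integrality. Let the Coxeter group have $k$ generators. Let $b_t$ be the symmetric form with $b_t(e_i,e_i)=1$ and, for $i\neq j$, with $b_t(e_i,e_j)$ equal to $0$ if the corresponding generators commute and to $-t$ otherwise. For $t\geq1$, the reflections $v\mapsto v-2b_t(v,e_i)e_i$ define a faithful representation \cite{Vin}. Take for $t$ a power of $3+2\sqrt2$ exceeding $k$, so that the matrices have entries in $\Z[\sqrt2]$. Their Galois conjugates preserve $b_{1/t}$, which is positive definite by diagonal dominance. So the conjugates, and hence the matrices themselves, are diagonalizable. Restriction of scalars gives a faithful integral representation by diagonalizable matrices.

Restrict this representation to the finite-index subgroup and induce it to $R$. In the resulting faithful integral representation every element has a diagonalizable positive power, so no nontrivial element is unipotent.
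\end{proof}

\section{Proof of Theorems \ref{main}, \ref{counter}, and \ref{metric}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Choose a finitely generated subring $A\subset\C$ with $\Gamma<\SL_n(A)$. Let $B$ be the product of the buildings associated to the valuations of Lemma~\ref{valuations}, and put $r_0=\operatorname{rank}L_0$. If $r<\infty$, let $(\sigma_j)$ enumerate the finite set $\Sigma_{\max\{r,r_0\}}$. If $r=\infty$, let $(\sigma_j)_{j\geq1}$ be a sequence of embeddings that includes every $\Sigma_k$.

Fix $o\in M$. For each finitely generated abelian $H<\Gamma$ and each $j$, use Lemma~\ref{splitting} to choose a splitting $Y_j(H)\subset M$ for $\sigma_j(H)$. Note that $\sigma_j(g)$ is diagonalizable if and only if $g$ is, since field embeddings preserve separability of the minimal polynomial. Consider the following sequences indexed by $j$:
\begin{itemize}
\item $d(o,\sigma_j(g)o)$, for $g\in\Gamma$;
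\item $d(o,\Min(\sigma_j(g)))$, for diagonalizable $g\in\Gamma$;
\item $d(o,Y_j(H))$, for finitely generated abelian $H<\Gamma$.
\end{itemize}
There are countably many of them. List them as $(c_{ij})_j$, $i\geq1$, and put $\varepsilon_j=2^{-j}/(1+\max_{i\leq j}c_{ij})$, so that $\sum_j\varepsilon_j^2c_{ij}^2<\infty$ for each $i$. Let $X'$ be the weighted product of copies of $(M,o)$ with these weights. Then $\Gamma$ acts on $X'$ through the $\sigma_j$. We take the diagonal action on $X=B\times X'$.

\smallskip
(i) Suppose $r<\infty$. Let $H<\Gamma$ have unipotent rank at most $r$, and let $(b,x)\in X$. By (B3), there is $\varepsilon>0$ such that each element of $H$ moving $(b,x)$ by less than $\varepsilon$ lies in the stabilizer $H_b$. By (B2) and (B4), Lemma~\ref{discrete} applies to $H_b$, with $\max\{r,r_0\}$ in place of $r$. Thus only finitely many elements of $H_b$ move $x$ by less than $\varepsilon$, and $H$ acts properly.

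Suppose $r=\infty$, and consider the set of elements of $\Gamma$ that move a given point of $X$ by at most a given distance. By (B4), their entries lie in some $L_c$. For each $j$, the images of these entries under $\sigma_j$ form a bounded set. Since the $\sigma_j$ include $\Sigma_k$ for $k=\operatorname{rank}L_c$, Lemma~\ref{embeddings} leaves only finitely many possible entries. So the set is finite.

\smallskip
(ii) By (B1), there is $\delta>0$ such that any $g\in\Gamma$ with $|g|_X\leq\delta$ fixes a point of $B$. For such $g$, the coefficients of $\chi_g$ lie in $L_0$. By \eqref{lengths} and \eqref{eigen}, their images under each $\sigma_j$ are bounded independently of $g$. Finitely many of the $\sigma_j$ embed $L_0$ discretely, so there are finitely many possibilities for $\chi_g$. The same formulas show that $\chi_g$ determines $|g|_X$ for these elements. Hence only finitely many translation lengths lie in $[0,\delta]$, and the nonzero ones are bounded away from zero.

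If $g$ is neutral, then so are its powers. They therefore have finitely many characteristic polynomials, and the eigenvalues of $g$ are roots of unity. Conversely, if the eigenvalues are roots of unity, then $g$ is neutral by (B2), \eqref{lengths}, and \eqref{eigen}.

Now let $H<\Gamma$ be unipotent-free and free abelian of finite rank. Write $Y_j(H)=Z_j\times V_j$, and take as base point of $Y_j(H)$ its closest point to $o$. By the choice of weights, these base points define a point of $X'$. So the weighted product of the $Y_j(H)$ is a closed convex invariant subspace of $X'$. It is the product of the weighted product of the $Z_j$, on which $H$ acts neutrally by \eqref{lengths}, with a Hilbert space on which $H$ acts by translations. Multiplying by a splitting for the action on $B$, we obtain a splitting $Z\times V\subset X$ for $H$.

Let $\phi:H\to V$ be the translation homomorphism. Translation lengths do not change on passing to a closed convex invariant subspace, so $\|\phi(h)\|=|h|_X$. No nontrivial element of $H$ has a unipotent positive power. By what we have just proved, $\phi$ is therefore injective with discrete image, and $\phi(H)$ is a lattice in its linear span. Absorbing the orthogonal complement of this span into $Z$ gives the required thick flat.

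\smallskip
(iii) If $g$ is diagonalizable, then by the choice of weights there is a point of $X'$ whose $j$th coordinate lies in $\Min(\sigma_j(g))$ for all $j$. So $g$ is semisimple on $X'$, and hence on $X$ by (B1). If $g$ is not diagonalizable, then $\Min(\sigma_1(g))$ is empty, and so $g$ is not semisimple on $X$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
Theorem~\ref{main} gives (c)$\Rightarrow$(a), the implication (a)$\Rightarrow$(b) is clear, and (c)$\Leftrightarrow$(d) is proved in \cite{AS}. Suppose $\Gamma$ acts properly on a complete CAT(0) space of dimension $d$, and let $U<\Gamma$ be finitely generated and unipotent. Then $U$ is torsion-free nilpotent, so a maximal abelian normal subgroup $C\cong\Z^k$ of $U$ is its own centralizer. Thus $U/C$ embeds as a unipotent subgroup of $\GL_k(\Z)$, and $U$ has Hirsch length at most $k(k+1)/2$. Since $k\leq d$ by Lemma~\ref{dimension}, condition (c) holds.
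\end{proof}

The two remaining proofs use the same construction. Given matrix groups $R$ and $\Lambda$ and epimorphisms $\pi:R\to Q$ and $\kappa:\Lambda\to Q$, we regard the fibre product
\[
R\times_Q\Lambda=\{(x,\lambda)\in R\times\Lambda:\pi(x)=\kappa(\lambda)\}
\]
as a group of block diagonal matrices. We identify $N=\ker\kappa$ with its normal subgroup $1\times N$. The fibre product surjects onto $\Lambda$, and the two groups induce the same automorphisms of $N$. If $R$ and $N$ are unipotent-free, then so is $R\times_Q\Lambda$. Indeed, a unipotent element $(x,\lambda)$ has $x=1$, so that $\lambda\in N$ and hence $\lambda=1$.

\begin{proof}[Proof of Theorem \ref{counter}]
Let $G=\SL_3(\Z)$ and $\Lambda=G*_TW$ be as in \eqref{amalgamdef}, with $\Lambda$ embedded as in Lemma~\ref{amalgam}. Since $T$ is abelian, there is a homomorphism $W\to T$ sending $(t_1,t_2)$ to $t_1t_2$ and $s$ to $1$. Together with the identity of $G$, it defines a retraction $\kappa:\Lambda\to G$. The kernel $N$ meets every conjugate of $G$ trivially, so it is unipotent-free. Let $\pi:R\to G$ be given by Lemma~\ref{rips}. Then
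\[
\widehat\Gamma=R\times_G\Lambda
\]
is a unipotent-free subgroup of some $\GL_n(\Z)$.

We check that $\widehat\Gamma$ is finitely presented. Put $\widetilde T=\pi^{-1}(T)$ and $D=N\cap W$, so that $W=D\rtimes T$. The group $\widehat\Gamma$ acts on the Bass--Serre tree of $\Lambda$ with quotient an edge, and the preimages of $G$, $T$, and $W$ are $R$, $\widetilde T$, and $D\rtimes\widetilde T$. Hence
\[
\widehat\Gamma\cong R*_{\widetilde T}(D\rtimes\widetilde T).
\]
This is the quotient of $R*D$ by the relations prescribing how generators of $\widetilde T$ conjugate generators of $D$. The groups $R$ and $D$ are finitely presented, the latter because it is a subgroup of a finitely generated virtually abelian group. The group $\widetilde T$ is finitely generated because $\ker\pi$ and $T$ are. So finitely many relations suffice.

Let $b=(a,a^{-1})\in T\times T$. This is an element of $N$ of infinite order. We also have $s\in N$, and
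\begin{equation}\label{identity}
b^k=(a^ksa^{-k})\,s\qquad(k\in\Z)
\end{equation}
in $\Lambda$. Suppose that $\widehat\Gamma$ acts by semisimple isometries on a complete CAT(0) space. Apply Lemma~\ref{conjugation} to $N$, and for $g\in G$ write $\|g\|$ for the value of $\|\cdot\|$ on conjugation by $g$. Each of the six elementary matrices $E_{ij}\in G$ is distorted, since $E_{ij}^{k^2}=[E_{il}^k,E_{lj}^k]$ when $i,j,l$ are distinct. So $\|\cdot\|$ is bounded on each $\langle E_{ij}\rangle$. By the theorem of Carter and Keller \cite{CK}, every element of $\SL_3(\Z)$ is a product of a uniformly bounded number of elements of these six cyclic groups. By subadditivity, $c=\sup_{g\in G}\|g\|$ is finite. Now \eqref{identity} gives
\[
\ell(b^k)\leq\ell(a^ksa^{-k})+\ell(s)\leq2\ell(s)+c
\]
for all $k$. Thus $b$ has a bounded orbit and fixes a point.

Finally, let $\Gamma$ be the kernel of reduction modulo $3$ on $\widehat\Gamma$. It is a torsion-free normal subgroup of finite index, so it is finitely presented, and it lies in $\SL_n(\Z)$. Choose $j\geq1$ with $b^j\in\Gamma$. Suppose $\Gamma$ acts by semisimple isometries on a complete CAT(0) space $X$, and consider the induced action of $\widehat\Gamma$ on $X^{[\widehat\Gamma:\Gamma]}$. An element $\gamma\in\Gamma$ acts on the factors as $x_i\gamma x_i^{-1}$, where $x_1=1,x_2,\ldots$ are coset representatives, so it is semisimple. Every element of $\widehat\Gamma$ has a positive power in $\Gamma$ and is therefore semisimple as well. By the previous paragraph, $b$ fixes a point of the product. Its first coordinate is a point of $X$ fixed by $b^j$.
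\end{proof}

\begin{proof}[Proof of Theorem \ref{metric}]
Fix a transcendental number $\theta>0$, and write $u(y)=\left(\begin{smallmatrix}1&y\\0&1\end{smallmatrix}\right)$. Let $Q<\SL_2(\R)$ be generated by $u(1)$, $\diag(2,1/2)$, and $\diag(\theta,1/\theta)$. Each $u(\theta^{2j})$ lies in $Q$ and is conjugate in $Q$ to its fourth power, so it is distorted. For $k\geq1$, the elements $u(\theta^{2j})$ with $0\leq j<k$ generate a subgroup $Q_k\cong\Z^k$.

We embed $\Lambda=Q*\langle t\rangle$, with $t$ of infinite order, in $\SL_2(\C)$ by a standard general position argument. The group $Q$ is countable and has no nontrivial scalar elements. So there are two lines in $\C^2$ with trivial stabilizers in $Q$ and with different $Q$-orbits. In a basis along these lines, all four entries of each nontrivial element of $Q$ are nonzero. In this basis let $t=\diag(z,1/z)$, where $z$ is transcendental over the field generated by these entries. For nontrivial $q_i\in Q$ and nonzero integers $k_i$, the trace of $q_1t^{k_1}\cdots q_jt^{k_j}$ is a Laurent polynomial in $z$. Its coefficient in degree $\sum_i|k_i|$ is a product of entries of the $q_i$, and hence is nonzero. So this trace differs from $2$, as does the trace of any nonzero power of $t$. Thus the representation is faithful and every unipotent element of $\Lambda$ is conjugate into $Q$.

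Let $\kappa:\Lambda\to Q$ be the retraction with $\kappa(t)=1$. Its kernel $N$ is unipotent-free. Let $R<\SL_2(\R)$ be a Schottky group of rank three, and let $\pi:R\to Q$ be an epimorphism. Then $\Gamma=R\times_Q\Lambda<\SL_4(\C)$ is unipotent-free. Since $N$ is generated by the $Q$-conjugates of $t$, the group $\Gamma$ is generated by $(1,t)$ and the three elements $(x,\pi(x))$ with $x$ in a basis of $R$.

Suppose $\Gamma$ acts on $S$ and $Y$ as in the statement, and that the action on $S\times Y$ is metrically proper. Use the adjoint representation to view $\mathrm{Isom}(S)$ as a closed subgroup of some $\GL_d(\R)$, and let $\alpha:\Gamma\to\GL_d(\R)$ be the resulting homomorphism. Let $V$ be the real linear span of $\alpha(N)$. Conjugation by the matrices $\alpha(x,\pi(x))$, $x\in R$, induces a representation $\beta:Q\to\GL(V)$ with $\beta(q)\alpha(m)=\alpha(qmq^{-1})$ for $m\in N$.

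Choose $k$ greater than the dimension of the complete CAT(0) space $\GL(V)/\mathrm{O}(V)$. By Lemma~\ref{dimension}, the representation $\beta$ does not embed $Q_k$ as a discrete subgroup. So there are distinct $q_i\in Q_k$ with $\beta(q_i)\to1$. The elements $m_i=q_itq_i^{-1}$ of $N$ are distinct. They move a point of $S$ by bounded amounts because $\alpha(m_i)\to\alpha(t)$. They also move a point of $Y$ by bounded amounts, by Lemma~\ref{conjugation}, because $Q_k$ is a product of $k$ cyclic groups with distorted generators. This contradicts metric properness.
\end{proof}

\end{document}
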